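\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mk}{\mathfrak k}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\Li}{\mathrm L}
\newcommand{\hb}{\mathrm b}
\newcommand{\dR}{\mathrm d_{\mathrm{dR}}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ii}{\mathrm i}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}

\title{Shoikhet's Conjecture for Twisted Chains\\ and Duflo Isomorphism on Twisted Coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the formality theorem for Hochschild chains and its compatibility with cap-products (Shoikhet's conjecture, proved by Calaque and Rossi) to chains twisted by an automorphism. The twisted Hochschild homology of a star-product algebra is identified, as a module, with a Poisson homology of a fixed locus. We treat all linear automorphisms, all automorphisms of star-products on the formal disk, and all isometries of manifolds. This yields the Hochschild homology of quantized Poisson orbifolds $M/G$, and a Duflo theorem on twisted coinvariants for every automorphism of a finite dimensional complex Lie algebra.
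\end{abstract}

\section{Introduction}

Kontsevich's formality theorem \cite{K} attaches a star-product algebra $B$ to a formal Poisson structure, and identifies the Hochschild cohomology of $B$ with Poisson cohomology. The identification respects cup-products, and for linear Poisson structures it contains Duflo's theorem \cite{Du}. Formality for chains was conjectured by Tsygan \cite{Ts} and established by Shoikhet \cite{Sh} on $\mathbb R^d$ and by Dolgushev \cite{Do2} on manifolds. Shoikhet conjectured in turn that the resulting isomorphism between $\HH_\bullet(B,B)$ and Poisson homology respects cap-products. Calaque and Rossi proved this in \cite{CR1} and deduced a Duflo theorem for coinvariants. Their result has since been extended to manifolds and general Maurer--Cartan elements \cite{CR2}, to Lie algebroids and smooth varieties \cite{CRV}, to the whole homotopy calculus \cite{DTT,W}, and recently to dg manifolds \cite{LSX}.

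In all these theorems the bimodule of coefficients is $B$ itself. Here we replace it by the bimodule $B_g$ attached to an automorphism $g$. The space $\HH_0(B,B_g)$ is the target of the universal $g$-twisted trace, and the spaces $\HH_\bullet(B,B_g)$, $g\in G$, make up the Hochschild homology of a quantized orbifold $B\rtimes G$. For $g$ of finite order they are known in the symplectic case \cite{AFLS,DE,NPPT}, by reduction to the Weyl algebra. For linear Poisson structures, the Hochschild cohomology of $B\rtimes G$ is computed in \cite{HOT}. We know of no earlier formality theorem for twisted chains, and of no computation of $\HH_\bullet(B,B_g)$ for a general Poisson structure, even when $g$ is an involution. The difficulty is that the fixed locus is usually not a Poisson submanifold, so that restriction to it does not deform to a morphism of algebras.

We prove both formality and compatibility with cap-products in this setting. Our local theorems do not require $g$ to be of finite order or semisimple, and on the formal disk they require nothing of $g$ at all. The case $g=1$ is the main theorem of \cite{CR1}.

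The proof uses Shoikhet's configuration spaces, with angle forms that have monodromy around the centre of the disk. The key step is a vanishing lemma for these forms, which adapts Kontsevich's trick of replacing arguments by logarithms \cite[Section 6.6]{K}. Contractions are encoded by an odd parameter, as in noncommutative Cartan calculus (compare \cite{TT,CFW,W}), and an algebraic homotopy takes the place of the I-cube of \cite{CR1}. The treatment of the unipotent part of $g$ is modelled on the equivariant Hochschild--Kostant--Rosenberg (HKR) map of Block and Getzler \cite{BG}. The method of globalization is Dolgushev's.

Section~\ref{s-main} contains the statements. Section~\ref{s-conf} introduces the twisted angle forms and proves the vanishing lemmas. The formality morphism is constructed in Section~\ref{s-form}, and cap-products are treated in Section~\ref{s-cap}. Section~\ref{s-duflo} gives the application to Lie algebras. We close with an example which limits further generalization.

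\section{The main result}\label{s-main}

Let $V$ be a vector space of dimension $d$. We denote by $A$ the algebra of complex-valued smooth functions on $V$ (for $V$ real), or that of polynomials or of formal power series on $V$ (for $V$ complex). We call these the smooth, polynomial and formal cases. Tensor powers of $A$ are completed to functions of the same kind on powers of $V$, and all constructions over $\C\hh$ are $\hbar$-adically completed. We write $T$ and $D$ for the differential graded Lie algebras (DGLA) of polyvector fields and of polydifferential operators, and $\cU:T\to D$ for Kontsevich's $L_\infty$-quasi-isomorphism. It is $GL(V)$-equivariant, and for $n\geq2$ the component $\cU_n$ vanishes if one argument is a linear vector field \cite[Section 7]{K}.

A formal Poisson structure is a bivector $\gamma\in\hbar T\hh$ with $[\gamma,\gamma]=0$. It defines Kontsevich's algebra $B_\gamma=(A\hh,\star)$ and the tangent quasi-isomorphism
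\[
\cU_\gamma(\alpha)=\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}(\alpha,\gamma,\dots,\gamma).
\]
For a $p$-vector field $\alpha$ we denote by $\alpha\cap{}$ the contraction of forms, with the sign fixed by
$p!\,\cU_1(\alpha)(a_1,\dots,a_p)=\alpha\cap(\dR a_1\cdots\dR a_p)$. We put $\iota_\alpha=(-1)^{p-1}\alpha\cap{}$ and $\Li_\alpha=[\dR,\iota_\alpha]$.

If $g$ is an automorphism of an algebra $B$, the twisted Hochschild complex $C_m(B,B_g)=B^{\otimes(m+1)}$ has the differential
\[
\hb_g(a_0|\cdots|a_m)=\sum_{j=0}^{m-1}(-1)^j(a_0|\cdots|a_ja_{j+1}|\cdots|a_m)+(-1)^m(g(a_m)a_0|a_1|\cdots|a_{m-1}),
\]
and a $p$-cochain $\varphi$ of $B$ acts on it by
\[
\varphi\cap(a_0|\cdots|a_m)=(a_0\,\varphi(a_1,\dots,a_p)|a_{p+1}|\cdots|a_m).
\]

Let $g\in GL(V)$ act on $A$ by pull-back, and let $g=se^\nu$ be its Jordan decomposition. We regard the nilpotent endomorphism $\nu$ as a linear vector field. Let $T^s\subset T$ consist of the $s$-invariant elements, and $T^g\subset T^s$ of those which also commute with $\nu$. (If $\nu=0$, or in the polynomial and formal cases, these are just the $g$-invariant elements.) For $\alpha\in T^s$, let $\bar\alpha$ be the polyvector field on $V^s$ obtained by restriction to $V^s$ and projection along $(1-s)V$. By invariance, the first derivatives of $\alpha$ in the normal variables, even or odd, restrict to zero. Hence $\alpha\mapsto\bar\alpha$ preserves brackets, and $T^s$ acts on $\Omega^{-\bullet}(V^s)$ by $\Li_{\bar\alpha}$. On the other side, $T^g$ acts on twisted chains through $\cU$ and formula \eqref{eq-L} below.

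\begin{theorem}\label{t-form}
For every $g=se^\nu\in GL(V)$ there is an $L_\infty$-quasi-isomorphism of $T^g$-modules
\[
\cS^g:\big(C_{-\bullet}(A,A_g),\hb_g\big)\longrightarrow\big(\Omega^{-\bullet}(V^s),-\iota_{\bar\nu}\big).
\]
For $g=1$ it is Shoikhet's morphism.
\end{theorem}

\begin{theorem}\label{t-cap}
Let $\gamma\in\hbar T^g\hh$ be a formal Poisson structure and $B=B_\gamma$. The tangent map $\cS^g_\gamma=\sum_n\frac1{n!}\cS^g_n(\gamma,\dots,\gamma;\cdot)$ is a quasi-isomorphism
\[
\big(C_{-\bullet}(B,B_g),\hb_g\big)\longrightarrow\big(\Omega^{-\bullet}(V^s)\hh,\Li_{\bar\gamma}-\iota_{\bar\nu}\big).
\]
For every cycle $c$ and every $\alpha\in T^g\hh$ with $[\gamma,\alpha]=0$, we have in homology
\begin{equation}\label{eq-cap}
\big[\bar\alpha\cap\cS^g_\gamma(c)\big]=\big[\cS^g_\gamma(\cU_\gamma(\alpha)\cap c)\big].
\end{equation}
\end{theorem}

On the formal disk the automorphism may be non-linear and may depend on $\hbar$.

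\begin{theorem}\label{t-disk}
In the formal case, let $B=(A\hh,\star)$ be any star-product algebra and $g$ any $\C\hh$-algebra automorphism of $B$. There are a semisimple $s\in GL(V)$, a formal Poisson structure $\gamma\in\hbar T^s\hh$ and a vector field $X\in T^s\hh$ with $[\gamma,X]=0$, such that $(B,g)\cong(B_\gamma,se^{\cU_\gamma(X)})$. Moreover, there is a quasi-isomorphism
\[
\cS^g_\gamma:\big(C_{-\bullet}(B,B_g),\hb_g\big)\longrightarrow\big(\Omega^{-\bullet}(V^s)\hh,\Li_{\bar\gamma}-\iota_{\bar X}\big)
\]
which satisfies \eqref{eq-cap} for all $\alpha\in T^s\hh$ with $[\gamma,\alpha]=0$.
\end{theorem}

Finally, let $g$ be a diffeomorphism of a manifold $M$ which preserves a torsion-free connection and has semisimple differential at its fixed points. Every Riemannian isometry has these properties, hence so does every element of a compact Lie group acting on $M$. The components of $M^g$ are submanifolds, and $\bar\alpha$ is defined as before.

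\begin{theorem}\label{t-glob}
To a $g$-invariant formal Poisson structure $\gamma$ on $M$ there correspond a $g$-invariant star-product algebra $B$, with Hochschild differential $\mathrm d_\star$, and isomorphisms
\begin{align*}
\cU_\gamma&:H\big(T(M)^g\hh,[\gamma,\cdot]\big)\longrightarrow H\big(D(M)^g\hh,\mathrm d_\star\big),\\
\cS^g_\gamma&:\HH_\bullet(B,B_g)\longrightarrow H\big(\Omega^{\bullet}(M^g)\hh,\Li_{\bar\gamma}\big)
\end{align*}
satisfying \eqref{eq-cap}. Up to invariant equivalence, every invariant star-product arises in this way.
\end{theorem}

\begin{corollary}\label{c-orb}
Let a finite group $G$ act on $M$ preserving $\gamma$, and let $B$ be the corresponding $G$-invariant quantization. Then
\[
\HH_\bullet(B\rtimes G)\cong\Big(\bigoplus_{g\in G}H\big(\Omega^\bullet(M^g)\hh,\Li_{\bar\gamma}\big)\Big)^G
\]
as modules over $\HH^\bullet(B)^G\cong H(T(M)\hh,[\gamma,\cdot])^G$.
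\end{corollary}

\section{Configuration spaces and twisted angle forms}\label{s-conf}

\subsection{Compactified configuration spaces}

Consider $n$ distinct points $z_1,\dots,z_n$ in the punctured open unit disk and $m+1$ points $z_{\bar0},\dots,z_{\bar m}$ on the unit circle. We write $z_v=|z_v|e^{2\pi\ii\theta_v}$ and require $0=\theta_{\bar0}<\dots<\theta_{\bar m}<1$. The compactification $\mathcal D_{n,m}$ of this space, denoted $\mathcal D^+_{n,m+1}$ in \cite{CR1}, is a manifold with corners of dimension $2n+m$. It has three kinds of strata of codimension one \cite{Sh,CR1}.
\begin{itemize}\itemsep=0pt
\item[$i)$] $k\geq1$ interior points tend to the origin. The stratum is $\mathcal D_k\times\mathcal D_{n-k,m}$, where $\mathcal D_k$ compactifies the space of $k$ distinct points in $\C^\times$ modulo $\mathbb R^+$.
\item[$ii)$] $k\geq2$ interior points collide in the punctured disk. The stratum is $\mathcal C_k\times\mathcal D_{n-k+1,m}$; we describe the cluster in the coordinate $\log z$.
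\item[$iii)$] $k$ interior points and $p$ consecutive boundary points, $2k+p\geq2$, collide on the circle. The stratum is $\mathcal C^+_{k,p}\times\mathcal D_{n-k,m-p+1}$.
\end{itemize}
Here $\mathcal C_k$ and $\mathcal C^+_{k,p}$ are Kontsevich's spaces of points in the plane and in the upper half-plane. The angles $\theta_v$ extend smoothly. Up to a positive smooth factor, $|z_i|$ is the product of the defining functions of the strata $i)$ in which $z_i$ tends to the origin. Clusters at the origin are nested, so locally one of the ratios $|z_v/z_i|^{\pm1}$ is also such a product.

We call a form on a manifold with corners \emph{regular} if locally it lies in the algebra generated by smooth forms and by $r^\beta$, $r^\beta dr/r$, where $r$ is a boundary coordinate and $\operatorname{Re}\beta>0$. Regular forms are stable under $d$, and absolutely integrable in top degree. They restrict to the face $r=0$, by sending $r^\beta$ and $r^\beta dr/r$ to zero. Stokes' theorem holds for them: apply it where all boundary coordinates are at least $\varepsilon$, and use dominated convergence.

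\subsection{Twisted angle forms}

Fix a semisimple $s\in GL(V)$, and let $\Lambda$ consist of $1$ and the eigenvalues of $s$. Put $\rho(\lambda)=\delta\log|\lambda|$, with $\delta\in\mathbb R$ chosen so that $e^{2\pi\ii\rho(\lambda)}\neq(\lambda/|\lambda|)^{\pm1}$ for all $\lambda\in\Lambda\setminus\{1\}$. This excludes only countably many $\delta$. For such $\lambda$ there are unique $\beta,\beta'\in\C$ with
\begin{equation}\label{eq-beta}
e^{2\pi\ii\beta}=e^{-2\pi\ii\beta'}=\lambda,\qquad 0<\operatorname{Re}\beta+\rho(\lambda)<1,\qquad0<\operatorname{Re}\beta'+\rho(\lambda)<1.
\end{equation}
For $\lambda=1$ we take $\beta=\beta'=1$. On the universal cover of $\C^\times$, minus the points over $1$, consider the closed form
\[
\kappa_\lambda(u)=\frac1{4\pi\ii}\left(\frac{u^{\beta-1}\,du}{u-1}-\frac{\bar u^{\beta'-1}\,d\bar u}{\bar u-1}\right).
\]
It is multiplied by $\lambda$ when $\arg u$ increases by $2\pi$. We have $\kappa_1=\frac1{2\pi}d\arg(1-u)$, and $\kappa_\lambda-\kappa_1$ is smooth near $\log u=0$. For $\lambda\neq1$, a primitive of $\kappa_\lambda$ on $|u|<1$ is
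\[
K_\lambda(u)=-\frac1{4\pi\ii}\sum_{k\geq0}\left(\frac{u^{\beta+k}}{\beta+k}-\frac{\bar u^{\beta'+k}}{\beta'+k}\right).
\]
It has the same monodromy, and it extends smoothly to $|u|=1$, $u\neq1$.

Let $\chi$ be a smooth function on $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For an interior point $z$ and another point $w$, with chosen real angles $\theta_z,\theta_w$, we give both $w/z$ and $w\bar z$ the argument $2\pi(\theta_w-\theta_z)$, and set
\[
\omega_1(z,w)=\kappa_1(w/z)-\kappa_1(w\bar z),\qquad
\omega_\lambda(z,w)=\kappa_\lambda(w/z)-d\big(\chi(|z|)K_\lambda(w\bar z)\big)\quad(\lambda\neq1).
\]
The form $\omega_1$ is Shoikhet's angle form, which is smooth on $\mathcal D_{n,m}$. We also need forms for loops:
\[
\omega_1(z,z)=0,\qquad\omega_\lambda(z,z)=-d\big(\chi(|z|)K_\lambda(|z|^2)\big)\quad(\lambda\neq1).
\]
Since $\kappa_1$ vanishes on the real axis, the latter is a smooth function of $|z|\in[0,1]$ times $d|z|$. It restricts to zero when $z$ reaches the origin or the circle.

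\begin{lemma}\label{l-angle}
For distinct points $z,w$ of a configuration, $|w/z|^{\rho(\lambda)}\omega_\lambda(z,w)$ is regular on $\mathcal D_{n,m}$, for any local choice of angles.
\begin{itemize}\itemsep=0pt
\item[$i)$] If both $z$ and $w$ tend to the origin, it restricts to $|w/z|^{\rho(\lambda)}\kappa_\lambda(w/z)$. If only $w$ does, it restricts to $0$. If only $z$ does, it restricts to $0$ for $\lambda\neq1$, and to $d\theta_w-d\theta_z$ for $\lambda=1$.
\item[$ii)$] If $z,w$ collide at an interior point $y$, with $\theta_w-\theta_z\to0$, then $\omega_\lambda(z,w)$ restricts to $\frac1{2\pi}d\arg(\log w-\log z)+\omega_\lambda(y,y)$.
\item[$iii)$] If $z,w$ collide on the circle, with $\theta_w-\theta_z\to0$, then $\omega_\lambda(z,w)$ restricts to Kontsevich's angle form on $\mathcal C^+_{k,p}$. If $z$ belongs to a cluster on the circle and $w$ does not, it restricts to $0$.
\end{itemize}
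\end{lemma}

\begin{proof}
For $\lambda=1$ these are the usual properties of Shoikhet's form. Let $\lambda\neq1$ and $u=w/z$. Near $u=0$, the form $|u|^{\rho}\kappa_\lambda(u)$ is a combination of $d\log|u|$ and $d\arg u$ whose coefficients are smooth multiples of $|u|^{\beta+\rho}$ and $|u|^{\beta'+\rho}$. Near $u=\infty$ the same holds with the exponents lowered by $1$. The term containing $K_\lambda$ vanishes for $z$ near $0$, and has an expansion of the first kind as $w\to0$. By \eqref{eq-beta} and the description of $|u|$ above, these terms are regular and vanish on the faces where $u=0$ or $u=\infty$. Where $u$ is finite and non-zero, regularity follows from the smoothness of $\kappa_\lambda-\kappa_1$ at $1$. This proves the first claim and $i)$.

A smooth $1$-form in $u$, or in $w\bar z$, restricts to zero on a stratum where this variable is constantly $1$. This gives $ii)$ and the first part of $iii)$. For the second part, note that $w/z=w\bar z$ when $|z|=1$.
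\end{proof}

We consider directed graphs $\Gamma$ on the points of a configuration, with loops and multiple edges allowed. Each edge $e=(i,v)$ starts at an interior vertex and has a colour $\lambda_e\in\Lambda$. We say that $\Gamma$ is \emph{balanced} if, at each interior vertex, the product of the incoming colours equals the product of the outgoing colours. Then $\omega_\Gamma=\bigwedge_e\omega_{\lambda_e}(z_i,z_v)$ does not depend on the real lifts of $\theta_1,\dots,\theta_n$. Since $\rho$ is a homomorphism and boundary points have modulus $1$, we also have
\begin{equation}\label{eq-gauge}
\prod_{e=(i,v)}|z_v/z_i|^{\rho(\lambda_e)}=1.
\end{equation}
So $\omega_\Gamma$ is a closed regular form, and Lemma~\ref{l-angle} computes its restrictions.

\subsection{Two vanishing lemmas}

\begin{lemma}\label{l-van}
Let $\Gamma$ be a balanced graph without loops on $k\geq2$ interior vertices. For every $I\subset\{1,\dots,k\}$,
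\[
\int_{\mathcal D_k}\ \bigwedge_{i\in I}d\theta_i\wedge\bigwedge_{e=(i,j)}\kappa_{\lambda_e}(z_j/z_i)=0.
\]
\end{lemma}

\begin{proof}
The interior of $\mathcal D_k$ is $S^1\times Z$, where $\theta_1$ is the coordinate on $S^1$ and $Z$ is the space of configurations modulo $\C^\times$. Thus $Z=M_{0,k+2}$ is a complex manifold of dimension $N=k-1\geq1$. Write $d\theta_i=d\theta_1+\frac1{2\pi}d\arg(z_i/z_1)$. It then suffices to show that $\int_Z\bigwedge_{e=1}^{2N}(\eta_e-\eta'_e)=0$, where each factor is $\kappa_\lambda(u)$ or $\frac1{2\pi}d\arg u$ for a ratio $u=z_j/z_i$, with $\eta_e$ holomorphic and $\eta_e'$ antiholomorphic. Only terms of type $(N,N)$ survive, so the integrand equals $(-1)^N\bigwedge_e(\eta_e+\eta'_e)$.

Each $\eta_e+\eta_e'$ has a primitive $G_e(u)$ with the same monodromy. In the untwisted cases take $\frac1{2\pi\ii}\log|1-u|$ or $\frac1{2\pi\ii}\log|u|$. For $\lambda\neq1$, the periods of $\eta_e$ and $\eta'_e$ around each point over $u=1$ cancel, so there is a primitive $G$ on the cover. The function $G(e^{2\pi\ii}u)-\lambda G(u)$ is constant, and we make it zero by adding a constant to $G$. This condition determines the primitive uniquely, also near $0$ and near $\infty$. There $G_e$ is therefore obtained by termwise integration, without constant term. By \eqref{eq-beta}, there is $\varepsilon>0$ such that $|u|^\rho G_e$, and the coefficients of $|u|^\rho dG_e$ in the basis $du/u$, $d\bar u/\bar u$, are $O(|u|^{\varepsilon})$ at $0$ and $O(|u|^{-\varepsilon})$ at $\infty$. Near a point over $1$, $G_e$ is a multiple of $\log|1-u|$ plus a smooth function.

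As $\Gamma$ is balanced, $\Xi=G_1\,dG_2\cdots dG_{2N}$ is single-valued on $Z$. We must show that $\int_Zd\Xi=0$. The compactification $\overline M_{0,k+2}$ is smooth, its boundary has normal crossings, and every ratio $u$ extends to a map to $\mathbb P^1$. Take small charts with coordinates $|w_l|<\frac12$ in which the boundary lies in $\{w_1\cdots w_N=0\}$. In such a chart, either $u$ stays away from $0,1,\infty$, or one of $u$, $1-u$, $1/u$ is small and equals a monomial times a unit. We use bounded determinations of $\arg u$.

Expand forms in the basis $d\log|w_l|$, $d\arg w_l$. Call a form \emph{tame} if the coefficient of every basis monomial is
\[
O\Big(\prod_{l\in J}|w_l|^{\varepsilon}\cdot\prod_{l=1}^N\big|\log|w_l|\big|^C\Big)
\]
for some $\varepsilon,C>0$, where $J$ is the set of $l$ such that $d\arg w_l$ occurs in the monomial. Smooth forms, $\log|w_l|$ and $d\log|w_l|$ are tame, and so are products of tame forms. By the estimates above, all $|u|^\rho G_e$ and $|u|^\rho dG_e$ are tame. By \eqref{eq-gauge}, so are $\Xi$ and $d\Xi$.

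A tame form of top degree is absolutely integrable. Let $f$ be smooth with compact support in the chart, and apply Stokes' theorem to $f\Xi$ on $\{|w_l|\geq r\text{ for all }l\}$. On each boundary component only a monomial containing every $d\arg w_l$ contributes. The boundary term is thus $O(r^\varepsilon|\log r|^C)$, and $\int d(f\Xi)=0$. A partition of unity finishes the proof.
\end{proof}

\begin{lemma}\label{l-lin}
Let $z$ be an interior point, and $w$ an interior or boundary point, possibly equal to $z$. Integrating over $y$ in the punctured disk, we have
\[
\int_yd\theta_y\wedge\omega_1(y,w)=0,\qquad\int_y\omega_\lambda(z,y)\wedge\omega_\lambda(y,w)=0.
\]
\end{lemma}

\begin{proof}
Reflection in the line through $0$ and $w$ preserves the first integrand and reverses the orientation, so the first integral is zero.

Call the second integral $F(z,w)$, and suppose that $z\neq w$. Apply Stokes' theorem along a path of pairs $(z,w)$. The faces $y\to0$ and $|y|\to1$ contribute nothing, and the faces $y\to z$ and $y\to w$ contribute $\omega_\lambda(z,w)$ with opposite signs. Hence $F$ is constant on the connected space of lifted pairs, with $w$ ranging over the interior or over the boundary. For $\lambda\neq1$ the monodromy gives $F=\lambda F$. For $\lambda=1$ complex conjugation gives $F=-F$.

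If $z=w$, apply Stokes' theorem while $z$ moves radially to the origin. On the face $y\to z$ the two factors become equal. On the faces where $|y|\to1$, or where exactly one of $y,z$ tends to the origin, one factor vanishes. The remaining face gives $\int_Z\kappa_\lambda(u)\wedge\kappa_\lambda(1/u)$, which is zero by Lemma~\ref{l-van} with $k=2$.
\end{proof}

\section{Explicit formul\ae\ for the twisted formality morphism}\label{s-form}

\subsection{Chains with coefficients in forms on simplices}\label{ss-simp}

Let $\epsilon$ be a parameter of degree $1$ with $\epsilon^2=0$. By Cartan's formul\ae, the DGLA $T^s[\epsilon]$ acts on $\Omega^{-\bullet}(V^s)$, the element $\alpha+\epsilon\alpha'$ acting by $\Li_{\bar\alpha}+\iota_{\bar\alpha'}$. We now define a matching action on chains.

Let $s$ be an automorphism of an algebra $B$. An $s$-invariant $p$-cochain $\varphi$ acts on $C_m(B,B_s)$ by zero if $p>m+1$, and otherwise by
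\begin{multline}\label{eq-L}
\Li_\varphi(a_0|\cdots|a_m)=\sum_{j=1}^{m-p+1}(-1)^{(p-1)j}(a_0|\cdots|a_{j-1}|\varphi(a_j,\dots,a_{j+p-1})|\cdots|a_m)\\
+\sum_{r=0}^{p-1}(-1)^{rm}\big(\varphi(sa_{m-r+1},\dots,sa_m,a_0,\dots,a_{p-r-1})|a_{p-r}|\cdots|a_{m-r}\big).
\end{multline}
The product $\mu$ of $B$ acts by $\hb_s$. Let $\Delta^m=\{0=t_0\leq t_1\leq\dots\leq t_m\leq1\}$, and let
\[
\sC(B,B_s)=\bigoplus_{m\geq0}\Omega^\bullet\big(\Delta^m,C_m(B,B_s)\big)
\]
be graded by the form degree minus $m$. For a signed summand $\ell$ of \eqref{eq-L}, let $j(\ell)$ be the slot containing $\varphi$. Define an affine map $f_\ell:\Delta^{m-p+1}\to\Delta^m$ as follows. Its $i$-th coordinate is $1$ if $a_i$ has been moved in front of $a_0$. Otherwise it is $t_j$, where $j$ is the slot in which $a_i$ ends up. For a form $\eta$ and a chain $c$, put
\[
\Li_\varphi(\eta\,c)=(-1)^{(p-1)|\eta|}\sum_\ell f_\ell^*\eta\;\ell(c),\qquad
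\Li_{\epsilon\varphi}(\eta\,c)=(-1)^{(p-1)|\eta|}\sum_\ell dt_{j(\ell)}\wedge f_\ell^*\eta\;\ell(c).
\]
We keep the notation $\hb_s$ for $\Li_\mu$.

\begin{lemma}\label{l-mod}
These formul\ae\ make $(\sC(B,B_s),d+\hb_s)$ a DG module over the DGLA of $s$-invariant cochains tensored with $\C[\epsilon]$. The inclusion of $C_{-\bullet}(B,B_s)$ as constant functions is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The usual identity $[\Li_\varphi,\Li_{\varphi'}]=\Li_{[\varphi,\varphi']}$ holds term by term. Terms in which the two cochains occupy different slots cancel in pairs. The nested terms are those of the right-hand side, because the cochains commute with $s$. Now the affine map attached to a term depends only on the final position of each $a_i$, and the factor $dt_j$ attached to a cochain depends only on its final slot. Matching terms therefore carry the same forms. If both cochains carry $\epsilon$, the nested terms contain $dt_j\wedge dt_j=0$. All the operators commute with $d$ in the graded sense. The last claim follows from the Poincar\'e lemma by filtering with respect to $m$.
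\end{proof}

\subsection{The $L_\infty$-morphism $\sS$}

Let $s\in GL(V)$ be semisimple. Choose complex linear coordinates with $x^k\circ s=\lambda_kx^k$. Polyvector fields are functions of $x^k$ and of odd variables $\xi_k$. Forms on $V^s$ are functions of $x^k$ and $\psi^k=\dR x^k$, for $\lambda_k=1$. For $\gamma_1,\dots,\gamma_n\in T^s$ and $c=(a_0|\cdots|a_m)$, place $\gamma_i$ at $z_i$ and $a_j$ at $z_{\bar j}$, and set
\begin{equation}\label{eq-Phi}
\Phi=\mathrm{ev}\circ\exp\Big(\sum_{i,v,k}\omega_{\lambda_k}(z_i,z_v)\,\partial^{(i)}_{\xi_k}\partial^{(v)}_{x^k}+\sum_{v}\sum_{\lambda_k=1}d\theta_v\,\psi^k\partial^{(v)}_{x^k}\Big)(\gamma_1\otimes\cdots\otimes\gamma_n\otimes c).
\end{equation}
Here $i$ runs over the interior vertices and $v$ over all vertices, including $i$. Superscripts indicate the factor on which a derivative acts. The map $\mathrm{ev}$ multiplies all factors, sets $\xi=0$ and restricts to $V^s$.

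Expanding the exponential gives a finite sum over coloured graphs. Only balanced graphs occur, since the Taylor coefficients of $\gamma_i$ at a point of $V^s$ are $s$-invariant tensors. So $\Phi$ is a closed regular form on $\mathcal D_{n,m}$ with values in $\Omega^{-\bullet}(V^s)$. Moreover,
\begin{equation}\label{eq-mono}
\text{raising the angle $\theta_{\bar j}$ by $1$ has the same effect on $\Phi$ as replacing $a_j$ by $sa_j$.}
\end{equation}
We extend $\Phi$ to arguments in $T^s[\epsilon]$ and $\sC(A,A_s)$. A factor $\epsilon$ in the $i$-th argument is replaced by $d\theta_i$, forms on $\Delta^m$ are pulled back by $t_j=\theta_{\bar j}$, and these forms are placed on the left by Koszul's rule. Finally, we put
\[
\sS_n(\gamma_1,\dots,\gamma_n;c)=\pm\int_{\mathcal D_{n,m}}\Phi.
\]
For $s=1$ and ordinary arguments this is Shoikhet's formula. We use the sign that it has there, which depends only on degrees (see \cite{Sh}, and \cite{AMM,CR2} for orientations).

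\begin{proposition}\label{p-S}
The maps $\sS_n$ form an $L_\infty$-morphism of $T^s[\epsilon]$-modules
\[
\sS:\sC(A,A_s)\longrightarrow\Omega^{-\bullet}(V^s),
\]
where $T^s[\epsilon]$ acts on the source through the $\C[\epsilon]$-linear extension of $\cU$. They are equivariant under the centralizer of $s$, and $\sS_n$ vanishes if one of the $\gamma_i$ is a linear vector field in $T^s$.
\end{proposition}

\begin{proof}
We have to prove the relations
\begin{multline}\label{eq-Linf}
\sS_n(\gamma_1,\dots,\gamma_n;(d+\hb_s)c)+\sum_{I\neq\varnothing}\pm\,\sS_{n-|I|}\big(\gamma_{I^c};\Li_{\cU_{|I|}(\gamma_I)}c\big)\\
+\sum_{i<j}\pm\,\sS_{n-1}([\gamma_i,\gamma_j],\dots;c)+\sum_i\pm\,\gamma_i\cdot\sS_{n-1}(\dots,\widehat{\gamma_i},\dots;c)=0.
\end{multline}
Apply Stokes' theorem to $\Phi$. The integral of $d\Phi$ is the term containing $dc$. We match the other terms with the strata, one by one, as in \cite{Sh}. Colours affect neither parities nor orientations, and the additional forms enter by Koszul's rule. The signs are therefore those of the untwisted case, and it remains to identify the contribution of each stratum.

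\emph{Strata $iii)$.} Choose the lifts of the angles in the cluster so that they have a common limit. For interior points this does not change $\Phi$. If the cluster contains $\bar0$, we have to lower by $1$ the angles $\theta_{\bar j}$ tending to $1$, which replaces the corresponding $a_j$ by $sa_j$, according to \eqref{eq-mono}. By Lemma~\ref{l-angle}, edges leaving the cluster and loops in it vanish, while its other internal edges carry Kontsevich's form, whatever their colour. Edges entering the cluster, and the forms $d\theta_v$, depend only on its position. Forms on $\Delta^m$ restrict by the appropriate $f_\ell^*$. By the Leibniz rule, integration over $\mathcal C^+_{k,p}$ gives the first sum in \eqref{eq-Linf} for $k\geq1$, and the term containing $\hb_s$ for $k=0$.

\emph{Strata $ii)$.} Suppose that the points in $I$ collide at $y$. By Lemma~\ref{l-angle}, the part of the first sum in \eqref{eq-Phi} with $i,v\in I$ restricts to
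\[
\sum_{i\neq j\in I}\frac{d\arg(\log z_j-\log z_i)}{2\pi}\sum_k\partial^{(i)}_{\xi_k}\partial^{(j)}_{x^k}
+\sum_k\omega_{\lambda_k}(y,y)\Big(\sum_{i\in I}\partial^{(i)}_{\xi_k}\Big)\Big(\sum_{j\in I}\partial^{(j)}_{x^k}\Big).
\]
The second term is exactly the loop term of the collapsed vertex. Only the first term depends on the point of $\mathcal C_{|I|}$. The integral of its exponential vanishes for $|I|\geq3$ by Kontsevich's lemma \cite[Section 6.6]{K}, and gives the Schouten--Nijenhuis bracket for $|I|=2$. All $d\theta_i$, $i\in I$, restrict to $d\theta_y$, so we obtain the bracket of $T^s[\epsilon]$.

\emph{Strata $i)$.} By Lemma~\ref{l-angle}, a graph contributes only if the cluster has no loops, no edge enters it, and all edges leaving it have colour $1$. Its internal graph is then balanced, and the edges leaving it carry the forms $d\theta_v-d\theta_i$. By Lemma~\ref{l-van}, the contribution vanishes unless the cluster is a single point $z_i$.

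In that case only $\bar\gamma_i$ appears. Suppose first that $\gamma_i\in T^s$, and let $\Phi'$ be the form \eqref{eq-Phi} for the remaining vertices. The second sum in \eqref{eq-Phi} replaces $x$ in $\bar\gamma_i$ by $x+d\theta_i\,\psi$. The outgoing edges replace $\xi_k$ by $\sum_{v\neq i}(d\theta_v-d\theta_i)\partial_{x^k}^{(v)}$, which acts on $\Phi'$ as $-\partial_{\psi^k}-d\theta_i\,\partial_{x^k}$. So $\Phi$ restricts to
\[
\bar\gamma_i\big(x+d\theta_i\,\psi,\,-\partial_\psi-d\theta_i\,\partial_x\big)\Phi'
=e^{d\theta_i\dR}\,\bar\gamma_i(x,-\partial_\psi)\,e^{-d\theta_i\dR}\,\Phi'
=\pm\big(\iota_{\bar\gamma_i}+d\theta_i\,\Li_{\bar\gamma_i}\big)\Phi'.
\]
Integration over $\theta_i$ gives $\Li_{\bar\gamma_i}$. For the argument $\epsilon\gamma_i$ there is an extra factor $d\theta_i$, and we get $\iota_{\bar\gamma_i}$. This is the last sum in \eqref{eq-Linf}.

Equivariance holds because \eqref{eq-Phi} depends only on the spectral projections of $s$. Finally, suppose that a linear vector field sits at $y$. It has one outgoing edge and is differentiated at most once. If it is not differentiated, or if the edge is a loop, then a single $1$-form depends on $y$ and the integral is zero. In the other cases the integral over $y$ is one of those in Lemma~\ref{l-lin}.
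\end{proof}

\subsection{The unipotent part}\label{ss-uni}

Let $B$ and $s$ be as in Subsection~\ref{ss-simp}. Let $Y$ be an $s$-invariant derivation generating a one-parameter group $e^{tY}$, and let $g=se^Y$. Define $E:\sC(B,B_g)\to\sC(B,B_s)$, linearly over forms, by
\[
E(a_0|a_1|\cdots|a_m)=(a_0|e^{t_1Y}a_1|\cdots|e^{t_mY}a_m).
\]
Differentiation gives $dE-Ed=\Li_{\epsilon Y}E$. Evaluation on the faces $t_1=0$, $t_j=t_{j+1}$ and $t_m=1$ gives $\hb_sE=E\hb_g$. Thus
\begin{equation}\label{eq-E}
(d+\hb_s-\Li_{\epsilon Y})\,E=E\,(d+\hb_g).
\end{equation}
In the same way, $\Li_\varphi E=E\Li_\varphi$ for every cochain $\varphi$ which commutes with $s$ and $Y$.

Call a vector field $X\in T^s$ \emph{admissible} if $X=\nu+X_2$, where $\nu$ is linear and nilpotent and $X_2$ vanishes to order two at the origin. Outside the formal case we require $X_2=0$. The element $-\epsilon X$ solves the Maurer--Cartan equation in $T^s[\epsilon]$, but it is not small, so twisting by it needs justification.

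\begin{lemma}\label{l-conv}
For admissible $X$ and $\gamma_i\in T^s[\epsilon]$, the series
\[
\sS^X_n(\gamma_1,\dots,\gamma_n;c)=\sum_{k\geq0}\frac1{k!}\,\sS_{k+n}(-\epsilon X,\dots,-\epsilon X,\gamma_1,\dots,\gamma_n;c)
\]
is finite if $X_2=0$, and converges adically in the formal case. For $g=se^X$, the map
\[
\sS_0^X\circ E:\big(C_{-\bullet}(A,A_g),\hb_g\big)\longrightarrow\big(\Omega^{-\bullet}(V^s),-\iota_{\bar X}\big)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A vertex $y$ carrying $\epsilon\nu$ or $\epsilon X_2$ has one outgoing edge. It comes with the form $d\theta_y$, so the second sum in \eqref{eq-Phi} does not act on it. If it has no incoming edge, its outgoing edge has colour $1$, and the integral vanishes by Lemma~\ref{l-lin}. We may therefore assume that every such vertex has an incoming edge.

A $\nu$-vertex then has exactly one incoming and one outgoing edge. A cycle of $\nu$-vertices contributes the trace of a power of $\nu$ on an eigenspace of $s$, which is zero. A string of $d$ consecutive $\nu$-vertices also contributes zero. Let $P$ be the sum of the polyvector degrees of the $\gamma_i$, and let $l$ be the number of $X_2$-vertices. It follows that there are at most $(d-1)(P+l)$ $\nu$-vertices. The $X_2$-vertices receive at most $P+l$ derivatives, so the term vanishes to order at least $l-P$ at the origin. This proves the first claim. By Proposition~\ref{p-S} and \eqref{eq-E}, $\sS^X_0E$ is a chain map.

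For $n=0$, every interior vertex has one outgoing edge and at least one incoming edge. The graph is thus a union of cycles which do not meet the boundary vertices. Hence $\sS_0^X=J\,\sS_0$ for a function $J$ on $V^s$. By the nilpotency of $\nu$ we have $J(0)=1$, and $J=1$ if $X_2=0$.

Let $K=A\otimes\bigwedge V^*$ be the Koszul complex of the functions $x^k-g(x^k)$. Antisymmetrization is a quasi-isomorphism $K\to C_\bullet(A,A_g)$, as one sees from the Koszul resolution of the diagonal (compare \cite{Co} for smooth functions). Its composition with $\sS_0E$ is the algebra morphism which restricts functions to $V^s$ and sends the $k$-th odd generator to
\[
\int_0^1\dR\big(e^{tX}x^k\big)\big|_{V^s}\,dt.
\]
This form is zero if $\lambda_k\neq1$, so the morphism factors through the Koszul complex $K'$ of $g$ on $V^s$. The functions $x^k-g(x^k)$ with $\lambda_k\neq1$ are coordinates normal to $V^s$, because $1-se^\nu$ is invertible on $(1-s)V$. So $K\to K'$ is a quasi-isomorphism. The map $K'\to\Omega^\bullet(V^s)$ is given on generators by a matrix whose value at the origin is the unipotent matrix $\int_0^1e^{t\nu}dt$, and which is constant if $X_2=0$. It is therefore an isomorphism, and it remains one after multiplication by the unit $J$.
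\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-form}]
Twist $\sS$ by $-\epsilon\nu$ and restrict to the subalgebra $T^g\subset T^s[\epsilon]$, on which the twisted differential vanishes. Since $\nu$ is linear, the twist does not change $\cU$, and it changes the differential of $\sC(A,A_s)$ to $d+\hb_s-\Li_{\epsilon\nu}$. By equivariance, $\cU$ sends $T^g$ to cochains commuting with $s$ and $\nu$. So $E$, with $Y=\nu$, is a strict morphism of $T^g$-modules. By Lemma~\ref{l-conv}, the maps
\[
\cS_n^g(\gamma_1,\dots,\gamma_n;c)=\sS_n^\nu(\gamma_1,\dots,\gamma_n;Ec)
\]
form an $L_\infty$-quasi-isomorphism.
\end{proof}

\section{Compatibility between the actions on forms and on twisted chains}\label{s-cap}

\subsection{An algebraic homotopy}

Let $B$, $s$, $Y$ and $g=se^Y$ be as in Subsection~\ref{ss-uni}. For an $s$-invariant $p$-cocycle $\varphi$ of $B$, put
\[
\varphi_t=e^{-tY}\circ\varphi\circ(e^{tY})^{\otimes p},\qquad\varphi^{\mathrm{av}}=\int_0^1\varphi_t\,dt.
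\]

\begin{lemma}\label{l-hom}
For every cycle $c\in C_m(B,B_g)$, the elements $\Li_{\epsilon\varphi}Ec$ and $(-1)^{p-1}E(\varphi^{\mathrm{av}}\cap c)$ are homologous for the differential $d+\hb_s-\Li_{\epsilon Y}$.
\end{lemma}

\begin{proof}
The cochains $\phi_t=\int_t^1\varphi_{t'}\,dt'$ are cocycles, with $\phi_0=\varphi^{\mathrm{av}}$ and $\phi_1=0$. Define an element of $\sC(B,B_g)$ by
\[
h(a_0|\cdots|a_m)=\sum_{j=1}^{m-p+1}(-1)^{(p-1)j}\big(a_0|\cdots|a_{j-1}|\phi_{t_j}(a_j,\dots,a_{j+p-1})|\cdots|a_m\big).
\]
Then $E\,dh(c)=-\Li_{\epsilon\varphi}Ec$. Now consider $\hb_gh(c)-(-1)^{p-1}h(\hb_gc)$. The terms in which the product and $\phi$ occupy different slots cancel in pairs. The terms in which both occupy a slot $j\geq1$ add up to an insertion of the Hochschild coboundary of $\phi_{t_j}$, which is zero. Two terms have both in slot $0$. One comes from the last face and contains $\phi_1=0$. The other comes from the face $t_1=0$ and equals $(-1)^{p-1}\phi_0\cap c$. Since $\hb_gc=0$, we obtain
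\[
E(d+\hb_g)h(c)=-\Li_{\epsilon\varphi}Ec+(-1)^{p-1}E(\varphi^{\mathrm{av}}\cap c),
\]
and \eqref{eq-E} concludes the proof.
\end{proof}

We shall also use the standard fact that $g$ acts trivially on $\HH_\bullet(B,B_g)$ \cite{GJ}. For a cocycle $\varphi'$ and a cycle $c$ it gives $[g\varphi'\cap c]=[g\varphi'\cap gc]=[g(\varphi'\cap c)]$, that is,
\begin{equation}\label{eq-triv}
[(g\varphi'-\varphi')\cap c]=0.
\end{equation}

\subsection{Linear automorphisms and the formal disk}

Let $\gamma\in\hbar T^s\hh$ be a formal Poisson structure, and $X\in T^s\hh$ a vector field with $[\gamma,X]=0$. Assume either that $X=\nu$ is linear and nilpotent, or that we are in the formal case and $X$ is admissible modulo $\hbar$. Then $Y=\cU_\gamma(X)$ is an $s$-invariant derivation of $B=B_\gamma$. It equals $\nu$ in the first case and is topologically nilpotent in the second. Put $g=se^Y$ and $\Pi=\gamma-\epsilon X$.

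\begin{proposition}\label{p-cap}
The map $\cS^g_\gamma(c)=\sum_n\frac1{n!}\sS_n(\Pi,\dots,\Pi;Ec)$ is a quasi-isomorphism
\[
\big(C_{-\bullet}(B,B_g),\hb_g\big)\longrightarrow\big(\Omega^{-\bullet}(V^s)\hh,\Li_{\bar\gamma}-\iota_{\bar X}\big).
\]
It satisfies \eqref{eq-cap} for all $\alpha\in T^s\hh$ with $[\gamma,\alpha]=0$, provided in the smooth case that $[\nu,\alpha]=0$.
\end{proposition}

\begin{proof}
The element $\Pi$ solves the Maurer--Cartan equation, and its image under $\cU$ is $(\star-\mu)-\epsilon Y$. By Lemma~\ref{l-conv} we may twist $\sS$ by $\Pi$; write $\sS_\Pi$ for the resulting chain map. By \eqref{eq-E}, $\cS^g_\gamma=\sS_\Pi E$ is a chain map. It is a quasi-isomorphism modulo $\hbar$ by Lemma~\ref{l-conv}, hence a quasi-isomorphism.

Let $\alpha$ be a $p$-vector field and $\varphi=\cU_\gamma(\alpha)$. Since $\epsilon^2=0$, we have $[\Pi,\epsilon\alpha]=0$, and the tangent map of $\cU$ at $\Pi$ sends $\epsilon\alpha$ to $\epsilon\varphi$. The twisted relation \eqref{eq-Linf} with $n=1$ says that $\sum_n\frac1{n!}\sS_{n+1}(\epsilon\alpha,\Pi,\dots,\Pi;\cdot)$ is a homotopy between $\iota_{\bar\alpha}\sS_\Pi$ and $\sS_\Pi\Li_{\epsilon\varphi}$. Together with Lemma~\ref{l-hom} this gives
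\[
[\bar\alpha\cap\cS^g_\gamma(c)]=[\cS^g_\gamma(\varphi^{\mathrm{av}}\cap c)].
\]
If $X=\nu$ and $[\nu,\alpha]=0$, then $\varphi^{\mathrm{av}}=\varphi$. In the polynomial and formal cases, $\operatorname{ad}Y$ is locally or topologically nilpotent at each order in $\hbar$. We may then form the $s$-invariant cocycle $\varphi'=f(\operatorname{ad}Y)\varphi$, where
\[
f(t)=\Big(\frac{1-e^{-t}}t-1\Big)\Big/(e^t-1)\in\mathbb Q[\![t]\!].
\]
It satisfies $\varphi^{\mathrm{av}}-\varphi=g\varphi'-\varphi'$, and \eqref{eq-triv} applies.
\end{proof}

Theorem~\ref{t-cap} is the case $X=\nu$.

\begin{proof}[Proof of Theorem~\ref{t-disk}]
By Proposition~\ref{p-cap}, it suffices to put $(B,g)$ in the stated form with $X$ admissible modulo $\hbar$. The algebra $B$ is local. It is the inverse limit of its finite dimensional quotients by the powers of the maximal ideal $\mathfrak M$, and these define the coefficientwise topology. The Jordan decompositions of $g$ on the quotients are compatible. They give $g=\hat se^Y$, where $\hat s$ is an automorphism which is semisimple on each quotient, and $Y$ is a topologically nilpotent derivation commuting with $\hat s$. Both are $\C\hh$-linear.

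Choose eigenvectors $\hat x^1,\dots,\hat x^d\in\mathfrak M$ of $\hat s$ which reduce to formal coordinates modulo $\hbar$. The ordered monomials in the $\hat x^k$ form a topological basis of $B$ over $\C\hh$. Identify them with the monomials in the $x^k$. Then $\hat s$ becomes a diagonal linear map $s$, and $B$ becomes an $s$-invariant continuous deformation of $A$.

By the HKR theorem, $\cU$ is a quasi-isomorphism from $T$ to the complex of continuous cochains. It remains one on $s$-invariants, which are split off coefficientwise. After an $s$-invariant equivalence we therefore have $B=B_\gamma$, with $\gamma\in\hbar T^s\hh$. Likewise, the invariant $1$-cocycle $Y$ equals $\cU_\gamma(X)$, for an invariant Poisson vector field $X$, up to the coboundary of an invariant function. The coboundary can be absorbed in $X$, because $\cU_\gamma$ is a chain map which is bijective on functions. Modulo $\hbar$ we have $X=Y$, so $X$ is admissible modulo $\hbar$.
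\end{proof}

\subsection{Manifolds and orbifolds}

We recall the Fedosov resolutions of \cite{Do1,Do2}. Let $\mathfrak T$ and $\mathfrak D$ be the spaces of forms on $M$ with values in formal fibrewise polyvector fields and polydifferential operators on $TM$. A torsion-free connection determines a flat connection on the underlying bundles. Its flat sections are the Taylor expansions $\tau$, along the exponential map, of the corresponding objects on $M$. In a local frame it is $d+\mathsf A$, where $\mathsf A$ is a $1$-form with values in formal vector fields. Under a change of frame, $\mathsf A$ transforms tensorially up to a term with values in linear vector fields. Twisting $\cU$ by $\mathsf A$ gives quasi-isomorphisms
\[
T(M)\xrightarrow{\ \tau\ }\mathfrak T\xrightarrow{\ \cU^{\mathsf A}\ }\mathfrak D\xleftarrow{\ \tau\ }D(M).
\]
The maps and the contracting homotopies are natural in the connection. They therefore remain quasi-isomorphisms on the invariants of any group preserving it.

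\begin{proof}[Proof of Theorem~\ref{t-glob}]
We work on each component of the totally geodesic submanifold $F=M^g$. The differential $s$ of $g$ is a parallel endomorphism of $TM|_F$, and we use frames in which it is constant. Invariant elements of $\mathfrak T$ and $\mathfrak D$ pull back to forms on $F$ with $s$-invariant values, and so does $\mathsf A$. Since the exponential map of $M$ restricts to that of $F$, the form $\bar{\mathsf A}$ defines the Fedosov connection of $F$, and $\overline{\tau\alpha}=\tau\bar\alpha$.

Let $\mathfrak C$ be the space of forms on $F$ with values in the fibrewise complexes $\sC(A,A_s)$, with $A$ the formal functions on the fibres of $TM|_F$. Let $\mathfrak E$ be the space of forms on $F$ with values in formal fibrewise forms on $TF$. With their Fedosov differentials, these are modules over $\mathfrak D^g[\epsilon]$ and $\mathfrak T^g[\epsilon]$ respectively. The twist $\sS^{\mathsf A}$ of $\sS$ by $\mathsf A$ is given by finite sums, because $\mathsf A$ is a $1$-form. It does not depend on the frame, by the last assertion of Proposition~\ref{p-S}. We obtain morphisms of modules
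\begin{equation}\label{eq-zig}
\sC\big(C^\infty(M),C^\infty(M)_g\big)\xrightarrow{\ \tau\ }\mathfrak C\xrightarrow{\ \sS^{\mathsf A}\ }\mathfrak E\xleftarrow{\ \tau\ }\Omega^{-\bullet}(F).
\end{equation}

All three are quasi-isomorphisms. The last one is a Fedosov resolution. For the middle one, filter by the form degree on $F$. The graded map is the fibrewise $\sS_0$, which is an equivariant homotopy equivalence: apply the Poincar\'e lemma, and Lemma~\ref{l-conv} with $X=0$ in each polynomial degree. For the first one, let $\mathfrak E\to\Omega^{-\bullet}(F)$ take the part of form degree $0$ on $F$ and evaluate it on the zero section. This is a chain map and a left inverse of $\tau$. Its composition with $\sS_0^{\mathsf A}\tau$ is, on ordinary chains,
\[
(a_0|\cdots|a_m)\longmapsto\tfrac1{m!}\,a_0\,\dR a_1\cdots\dR a_m\big|_F .
\]
This twisted HKR map is a quasi-isomorphism whenever $F$ is a union of submanifolds on whose normal bundles $1-dg$ is invertible \cite{Br,BN}; see also \cite{Po}.

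Now let $\gamma$ be given. The Maurer--Cartan element $\cU^{\mathsf A}(\tau\gamma)$ is gauge equivalent, in $\hbar\mathfrak D^g\hh$, to $\tau(\star-\mu)$ for an invariant star-product $\star$. This is the usual bijection between equivalence classes of Maurer--Cartan elements. Twist the DGLAs and the diagram \eqref{eq-zig} by these elements, and insert the gauge transformation. The twisted maps are quasi-isomorphisms, since they are so modulo $\hbar$. They induce isomorphisms $\cU_\gamma$ and $\cS^g_\gamma$ in (co)homology. All the maps of DGLAs are $\C[\epsilon]$-linear, so the action of $\epsilon\alpha$ corresponds to that of $\epsilon\,\cU_\gamma(\alpha)$. The former is $(-1)^{p-1}\bar\alpha\cap{}$. The latter is $(-1)^{p-1}\cU_\gamma(\alpha)\cap{}$, by Lemma~\ref{l-hom} with $Y=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-orb}]
Use a $G$-invariant connection, and $G$-invariants in place of $g$-invariants in the DGLAs. Here $\rho=0$, and for fixed $\chi$ the morphism $\sS$ is natural in $(V,s)$. So $\bigoplus_g\cS_\gamma^g$ is $G$-equivariant. Computing Hochschild (co)homology relative to the separable subalgebra $\C[G]$ gives the standard decomposition $\HH_\bullet(B\rtimes G)=\big(\bigoplus_g\HH_\bullet(B,B_g)\big)^G$, in which $\HH^\bullet(B)^G$ acts termwise by cap-products.
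\end{proof}

\section{Duflo isomorphism on twisted coinvariants}\label{s-duflo}

Let $\mg$ be a finite dimensional complex Lie algebra, and let
\[
\mathrm{Duf}=\mathrm{sym}\circ{\det}^{1/2}\Big(\frac{e^{\mathrm{ad}/2}-e^{-\mathrm{ad}/2}}{\mathrm{ad}}\Big):\mathrm S(\mg)\longrightarrow\mathrm U(\mg)
\]
be the Duflo map. Let $\sigma=\sigma_se^\nu$ be the Jordan decomposition of an automorphism of $\mg$, and let $\mk=\mg^{\sigma_s}$. The projection along $(1-\sigma_s)\mg$ induces a map $\mathrm{res}:\mathrm S(\mg)\to\mathrm S(\mk)$. We denote by $\mathrm S(\mk)_\nu$ the space $\mathrm S(\mk)$ with the right $\mk$-action $f\cdot x=\{f,x\}-f\,\nu(x)$.

\begin{theorem}\label{t-duflo}
There is an isomorphism $\HH_\bullet(\mathrm U(\mg),\mathrm U(\mg)_\sigma)\cong H_\bullet(\mk,\mathrm S(\mk)_\nu)$ which, for every $z\in\mathrm S(\mg)^\mg$, carries multiplication by $\mathrm{Duf}(z)$ to multiplication by $\mathrm{res}(z)$. In particular,
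\[
\frac{\mathrm U(\mg)}{\operatorname{span}\{ux-\sigma(x)u:\ u\in\mathrm U(\mg),\ x\in\mg\}}\ \cong\
\frac{\mathrm S(\mk)}{\operatorname{span}\{\{f,x\}-f\nu(x):\ f\in\mathrm S(\mk),\ x\in\mk\}}
\]
as modules over $\mathrm S(\mg)^\mg$.
\end{theorem}

\begin{proof}
Take $V=\mg^*$ and $A=\mathrm S(\mg)$, so that $V^s=\mk^*$. Let $\gamma$ be the linear Poisson structure for which $x\star y-y\star x=\hbar[x,y]$. Give weight $1$ to $\hbar$, to linear functions and to their differentials. The differentials and the map $\cS^\sigma_\gamma$ of Proposition~\ref{p-cap} preserve the weight. Taking the direct sum of the weight spaces, we get a quasi-isomorphism of complexes of free $\C[\hbar]$-modules, and we may put $\hbar=1$.

The target becomes the Chevalley--Eilenberg complex of $\mk$ with coefficients in $\mathrm S(\mk)_\nu$. The algebra $(\mathrm S(\mg),\star)$ is identified with $\mathrm U(\mg)$ by the isomorphism which is the identity on $\mg$. Under this identification, $\cU_\gamma$ restricts to $\mathrm{Duf}$ on functions (\cite[Section 8]{K}, \cite{Sh2}; see also \cite{CR1}). So \eqref{eq-cap} gives the claim for $\sigma_s$-invariant $z$.

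Now let $z\in\mathrm S(\mg)^\mg$ be an eigenvector of $\sigma_s$ with eigenvalue different from $1$. Then $\mathrm{res}(z)=0$. Also $z\in(\sigma-1)\mathrm S(\mg)^\mg$, so $\mathrm{Duf}(z)$ acts by zero, by \eqref{eq-triv}.
\end{proof}

For $\sigma=1$ we recover the module isomorphisms of \cite{CR1,CR2}. At the other extreme, let $\mg$ be semisimple and let $\sigma$ be conjugation by a regular element of a maximal torus. Then $\mk$ is a Cartan subalgebra, the twisted coinvariants are $\mathrm S(\mk)$, and $\mathrm S(\mg)^\mg$ acts through the Chevalley restriction map.

\section{Conclusion}

We have shown that the formality of chains and Shoikhet's conjecture survive twisting by an automorphism. We have not considered cyclic structures or dg manifolds. In Corollary~\ref{c-orb} the acting algebra $\HH^\bullet(B)^G$ is only the untwisted part of $\HH^\bullet(B\rtimes G)$. One may ask whether the classes in $\HH^\bullet(B,B_g)$, $g\neq1$, also act by their classical cap-products. The following example shows that they do not. A similar phenomenon is known for Landau--Ginzburg orbifolds \cite{Shk}.

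Let $A=\C[x,y,z]$, let $g$ change the sign of $x$, and let $\gamma=\hbar x^2\partial_y\wedge\partial_z$. The classical product $\HH^\bullet(A,A_g)\otimes\HH_\bullet(A,A_g)\to\HH_\bullet(A,A)$ is zero, because $x$ annihilates the source and acts injectively on the target. The product of $B=B_\gamma$ is the Moyal product in $y,z$ with parameter $\hbar t$, where $t=x^2$. Write $f=f_0+xf_1$ with $f_0,f_1$ functions of $t,y,z$. Then $\vartheta(f)=f_1$ is a $1$-cocycle with values in $B_g$, and $(\vartheta\cup\vartheta)(f,h)=f_1\star h_1$. For $Qf=\partial_tf_0+x\,\partial_tf_1$ we have
\[
Q(f\star h)-Qf\star h-f\star Qh=f_1\star h_1+\cU_\gamma(\hbar\,\partial_y\wedge\partial_z)(f,h),
\]
the last term being the derivative of the Moyal product with respect to $t$. So $\vartheta\cup\vartheta$ is cohomologous to $-\cU_\gamma(\hbar\,\partial_y\wedge\partial_z)$. By the untwisted case of \eqref{eq-cap}, capping twice with $\vartheta$ sends the class of the Poisson cycle $dx\,dy\,dz$ to that of $\pm\hbar\,dx$. This class is non-zero, since the coefficients of all Poisson boundaries are divisible by $x$. Hence the product $\HH^\bullet(B,B_g)\otimes\HH_\bullet(B,B_g)\to\HH_\bullet(B,B)$ is non-zero. In the product of two copies of this example, with the diagonal involution, the corresponding classes are invariant, so the same happens for $B\rtimes\mathbb Z/2$. We leave open the general description of these corrections.

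\end{document}
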